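# Colimits in higher universal algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linton proved that every category monadic over sets is cocomplete. Balderrama and Pstrągowski asked whether this remains true over spaces, in particular for the models of an infinitary algebraic theory. We prove that the ∞-category of models of a theory is cocomplete if and only if its subcategory of 1-truncated models is. For a discrete theory, this means that every simplicial algebra has an internal fundamental groupoid.

The condition can fail. We construct a theory with no free model on the circle, and a theory whose models are monadic over spaces but do not admit pushouts. We also construct an exact monad on spectra whose algebras do not admit countable coproducts. This gives a stable loop theory whose deformation has no generic fibre functor.

For the theory of compact Hausdorff spaces the condition holds, and more is true. The opposite of its ∞-category of models is presentable, and its pointed simply connected models are equivalent to pro-objects in an explicit ∞-category of spaces of finite type.

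**Contents.** 1. Introduction. 2. Resolutions and free algebras. 3. A criterion for cocompleteness. 4. Counterexamples. 5. Compact Hausdorff spaces.

## 1. Introduction

Infinitary universal algebra rests on two facts: the algebras of any theory are monadic over sets, and every category monadic over sets has all small colimits [Li]. Neither needs a bound on the arities of the operations. Both therefore apply to compact Hausdorff spaces, which are the algebras of the ultrafilter monad [Ma].

In their work on unstable synthetic deformations, Balderrama and Pstrągowski [BP] develop the corresponding theory over spaces. They prove monadicity and cocompleteness for theories that are bounded or Malcev, and pose three problems in general [BP, Question 1.3.1]:

1. Is $\mathrm{Model}_{\mathcal P}$ cocomplete for every theory $\mathcal P$?
2. Is $\mathrm{Model}_{\mathcal P}$ monadic over $\mathrm{Spc}^S$, where $S$ is a set of generators of $\mathcal P$?
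3. Is every ∞-category monadic over $\mathrm{Spc}^S$ cocomplete?

Their motivating open case is the theory of compact Hausdorff spaces. This paper answers all three questions, identifies the obstruction to cocompleteness, and settles that case.

### 1.1. Summary of results

Discrete models always have colimits, by Linton's theorem. Our main result says that the only obstruction for arbitrary models occurs in the next degree.

**Theorem 1.1.1 (3.3.1).** For any theory $\mathcal P$, the following are equivalent:

1. $\mathrm{Model}_{\mathcal P}$ admits all small colimits.
2. $\mathrm{Model}_{\mathcal P}$ is reflective in small presheaves on $\mathcal P$.
3. The $(2,1)$-category $\mathrm{Model}^{\le1}_{\mathcal P}$ of 1-truncated models admits all small colimits.

If $\mathcal P$ is discrete, these are also equivalent to:

4. The nerve functor from internal groupoids in $\mathrm{Model}^\heartsuit_{\mathcal P}$ to simplicial objects in $\mathrm{Model}^\heartsuit_{\mathcal P}$ has a left adjoint.

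Condition (4) involves only ordinary algebras. The proof verifies a solution set condition by induction up the Postnikov tower. At each stage we replace a homotopy group by a submodule of bounded size that still carries the $k$-invariant. The bounds on these submodules all come from colimits of 1-truncated models.

The obstruction does occur.

**Theorem 1.1.2 (4.2.1, 4.3.1, 4.4.1).**

1. There is a discrete single-sorted theory with no free model on $S^k$ for any $k\ge1$. Its models are neither cocomplete nor monadic over spaces via the forgetful functor.
2. There is a discrete single-sorted theory whose models are monadic over spaces but do not admit pushouts.
3. There is a stable loop theory whose loop models are monadic over spectra but do not admit countable coproducts. In particular, its loop models are not a localization of its models.

Thus all three questions have negative answers, and the first two are not equivalent. Part (3) settles the problem raised in [BP, Warning 7.1.12]: without boundedness, a deformation need not have a generic fibre functor, even stably. In Proposition 4.5.1 we also answer [BP, Question 1.3.2], by showing that bounded theories are not closed under limits.

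Now let $\mathbf{CH}$ be the ∞-category of models of the theory of compact Hausdorff spaces. Call a model *metrizable* if it is the realization of a simplicial compact metrizable space satisfying the Kan condition.

**Theorem 1.1.3 (5.2.2).** The ∞-category $\mathbf{CH}^{\mathrm{op}}$ is presentable, and is generated under $\aleph_1$-filtered colimits by the metrizable models. In particular, $\mathbf{CH}$ is cocomplete and monadic over spaces.

The simply connected models admit a description in terms of ordinary homotopy theory.

**Theorem 1.1.4 (5.3.2).** Let $\mathcal T$ be the ∞-category of pointed, simply connected, truncated spaces with finitely generated homotopy groups and finite $\pi_2$. The ∞-category of pointed simply connected objects of $\mathbf{CH}$ is equivalent to $\mathrm{Pro}(\mathcal T)$.

Under this equivalence, $K(\mathbb R/\mathbb Z,n)$ corresponds to $K(\mathbb Z,n+1)$.

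### 1.2. A brief history of the problem

Adámek [Ad] gave an example of a monad on a cocomplete category whose algebras are not cocomplete. Our examples in §§4.3–4.4 follow his strategy of choosing an endofunctor whose free-algebra construction stops at once on some objects and never on others. The difficulty over spaces or rational spectra is that free algebras must exist on every object of the base.

Bowler, Goncharov, Levy and Schröder [BGLS] showed that tensor products of infinitary theories need not exist, by exhibiting arbitrarily large algebras on a fixed set of generators. We use this method in §§4.1–4.2, for the tensor product with the theory of abelian groups.

On the positive side, Henry and Meadows [HM] prove that accessible monads on presentable ∞-categories have presentable ∞-categories of algebras. Duvieusart [Du] constructs the left adjoint in Theorem 1.1.1(4) for exact Malcev categories. Our use of solution sets relies on the adjoint functor theorem of Nguyen, Raptis and Schrade [NRS].

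For discrete models, Theorem 1.1.3 is a classical consequence of Gelfand duality [GU]. The device of commuting totalizations with $\aleph_1$-filtered colimits appears in a related setting in Barwick–Haine [BH, §1.4]. Theorem 1.1.4 extends the relation between $\mathbb R/\mathbb Z$-cohomology of a compact group and integral cohomology of its classifying space [Se]. Its cohomological input is due to Clausen and Scholze [Sch]; see also Clausen [Cl] for related work on condensed anima.

**Question 1.2.1.** We leave two refinements open. Does cocompleteness of $\mathrm{Model}_{\mathcal P}$ depend only on $\mathrm h\mathcal P$? Is there a criterion like Theorem 1.1.1 for monadicity?

### 1.3. Conventions

We follow [BP]. A *theory* $\mathcal P$ is a locally small ∞-category with small coproducts, generated under coproducts and retracts by a set $\{P_s:s\in S\}$. It is *discrete* if it is a 1-category. A *model* is a presheaf sending coproducts to products. We write $\nu$ for the Yoneda embedding and $U\colon\mathrm{Model}_{\mathcal P}\to\mathrm{Spc}^S$ for evaluation at the generators. We use the following facts from [BP, §§2.1, 3.1–3.4].

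* Models form a complete full subcategory of the small presheaves, and $U$ is conservative. Limits, Postnikov truncations and effective epimorphisms are determined pointwise.
* Call a simplicial model *Kan* if it satisfies the Kan condition pointwise. This holds exactly when it is a hypercovering of its pointwise realization. That realization is then a model.

A *reflection* of a presheaf $Z$ into a full subcategory is an initial map from $Z$ to an object of that subcategory.

## 2. Resolutions and free algebras

This section collects the general tools we need: a solution set criterion in §2.1, and two facts about endofunctors in §2.2.

### 2.1. Free resolutions and size

Let $I$ be a small poset. Call a diagram $I\to\mathrm{Model}_{\mathcal P}$ *free* if it is a coproduct of left Kan extensions of generators $\nu P_s$ along objects of $I$. Free diagrams take values in $\mathcal P$. Until §5, $I$ will be a point.

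**Lemma 2.1.1.** Let $Y_\bullet$ be a hypercovering of $X$ in $\mathrm{Fun}(I,\mathrm{Model}_{\mathcal P})$, for example the constant one. There is a simplicial object $P_\bullet$ of free diagrams and a map $P_\bullet\to Y_\bullet$ such that $P_\bullet$ is a hypercovering of $X$.

*Proof.* This is the split construction of [HTT, proof of Lemma 5.5.8.13], used in [BP, §3.4]. Given $P_\bullet$ in degrees less than $n$, put
$$M_n=Y_n\times_{Y[\partial\Delta^n]}P[\partial\Delta^n].$$
Let $Q_n\to M_n$ be the free diagram with one generator for each component of each space $M_n(i)(P_s)$. Let $P_n$ be the coproduct of the $Q_m$ over all surjections $[n]\to[m]$. Each $P_n\to M_n$ is an effective epimorphism, so $P_\bullet$ is again a hypercovering. ∎

**Definition 2.1.2.** Let $\lambda\ge|S|$ be an infinite cardinal. A model $X$ has *size at most $\lambda$* if every set $\pi_0X(P_s)$ and every group $\pi_i(X(P_s),x)$ has cardinality at most $\lambda$.

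**Lemma 2.1.3.** Up to equivalence, there is only a set of models of size at most $\lambda$.

*Proof.* Apply the construction above to such a model $X$. The object $M_n$ is a finite limit of copies of $X$ and of the $\nu P_m$ with $m<n$. By induction, the number of generators of $P_n$ is bounded in terms of $\lambda$ and $n$ alone. So $X$ is the realization of a simplicial object in a small subcategory of $\mathcal P$ depending only on $\lambda$. ∎

**Lemma 2.1.4.** Let $\mathcal D$ be $\mathrm{Model}_{\mathcal P}$ or $\mathrm{Model}^{\le1}_{\mathcal P}$.

1. $\mathcal D$ is cocomplete if and only if every small presheaf has a reflection into $\mathcal D$.
2. Let $Z$ be a small presheaf. Suppose there is a $\lambda$ such that every map from $Z$ to an object of $\mathcal D$ factors through an object of $\mathcal D$ of size at most $\lambda$. Then $Z$ has a reflection into $\mathcal D$.

*Proof.* (1) A colimit in $\mathcal D$ is the same as a reflection of the colimit formed in presheaves. Conversely, a reflection of $\operatorname{colim}_j\nu P_j$ is a colimit in $\mathcal D$ of the $\nu P_j$, or of their 1-truncations.

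(2) A complete, locally small ∞-category with a small weakly initial set has an initial object [NRS, Proposition 2.3.2]. By Lemma 2.1.3, this applies to $\mathcal D_{Z/}$. ∎

### 2.2. Algebras for an endofunctor

Let $H$ be an endofunctor of an ∞-category $\mathcal A$ with finite coproducts. Write $\mathrm{Alg}_H$ for the ∞-category of pairs $(Y,h\colon HY\to Y)$. Its mapping spaces are the evident equalizers. The forgetful functor is conservative and creates limits, as well as those colimits that $H$ preserves [NS, Proposition II.1.5 and its dual].

**Lemma 2.2.1.** Let $X\in\mathcal A$.

1. If $HX\to H(X\amalg HX)$ is an equivalence, then $X\amalg HX$ is the free $H$-algebra on $X$.
2. (Lambek) If $Y$ is a free $H$-algebra on $X$, then $X\amalg HY\to Y$ is an equivalence.

*Proof.* (1) Give $Y=X\amalg HX$ the structure map $HY\simeq HX\to Y$. The space of algebra maps to $(Y',h)$ is the equalizer of two maps
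$$\mathrm{map}(X,Y')\times\mathrm{map}(HX,Y')\rightrightarrows\mathrm{map}(HX,Y'),$$
namely $(a,b)\mapsto b$ and $(a,b)\mapsto h\circ Ha$. This equalizer is $\mathrm{map}(X,Y')$.

(2) The object $Y$ is an initial algebra $(Y,h)$ for $H'=X\amalg H(-)$. Initiality gives an algebra map $g\colon Y\to H'Y$. Then $hg\simeq\mathrm{id}$, and $gh\simeq H'h\circ H'g\simeq\mathrm{id}$. ∎

## 3. A criterion for cocompleteness

In §3.1 we show that colimits of 1-truncated models bound the sizes of modules. In §3.2 we use these bounds to climb the Postnikov tower, and in §3.3 we deduce the main theorem.

### 3.1. Modules over a model

**Definition 3.1.1.** Let $B$ be a model. A *$B$-module* is a functor $A\colon(\mathcal P_{/B})^{\mathrm{op}}\to\mathrm{Ab}$ sending coproducts to products. Its *elements* are the elements of the groups $A(P_s,b)$, and its *size* is the supremum of the cardinalities of these groups.

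We call $B$ *tame* if for each cardinal $\kappa$ there is a common bound on the sizes of all $B$-modules generated by fewer than $\kappa$ elements.

Intersections of submodules are submodules, so generation makes sense. Write $K_B(A,m)\to B$ for the presheaf whose fibre over $b\in B(P)$ is $K(A(P,b),m)$. It has a zero section. It is a model, because Eilenberg–Mac Lane spaces commute with arbitrary products.

**Lemma 3.1.2.** If $\mathrm{Model}^{\le1}_{\mathcal P}$ is cocomplete, then every 1-truncated model $B$ is tame.

*Proof.* Let $a_i\in A(P_{s_i},b_i)$ be a family of fewer than $\kappa$ elements. Let $L$ be the reflection into $\mathrm{Model}^{\le1}_{\mathcal P}$ of the presheaf obtained from $B$ by attaching $S^1\times\nu P_{s_i}$ along each $b_i\colon\nu P_{s_i}\to B$. The model $L$ does not depend on $A$, and the families $(s_i,b_i)$ range over a set. So the size of $L$ is bounded in terms of $B$ and $\kappa$.

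The model $K_B(A,1)$ is 1-truncated. The zero section and the loops $a_i$ therefore define a map $L\to K_B(A,1)$ under $B$, and hence a retraction $L\to B$.

Let $\Gamma(P,b)$ be the fundamental group of the fibre of $L(P)\to B(P)$ over $b$, based at the image of $b$. This functor sends coproducts to products and maps to $A$. Its image is a submodule containing every $a_i$. Finally, $\Gamma(P_s,b)$ injects into $\pi_1L(P_s)$, since $\pi_2B(P_s)=0$. ∎

### 3.2. Climbing the Postnikov tower

**Proposition 3.2.1.** Suppose that a small presheaf $Z$ has a reflection $B$ into $\mathrm{Model}^{\le1}_{\mathcal P}$, and that $B$ is tame. Then $Z$ has a reflection into $\mathrm{Model}_{\mathcal P}$.

*Proof.* Let $Z\to X$ be a map to a model. We construct a tower of models under $Z$,
$$\cdots\to X_3\to X_2\to X_1\to X,$$
with three properties:

* $\tau_{\le1}X_n\simeq B$.
* $\tau_{\le n-1}X_n\to\tau_{\le n-1}X_{n-1}$ is an equivalence for $n\ge2$.
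* $\tau_{\le n}X_n$ has size at most $\lambda_n$, where $\lambda_n$ depends only on $Z$ and $n$.

Each homotopy group then stabilizes along the tower. So $\lim X_n$ has size at most $\sup\lambda_n$, and Lemma 2.1.4(2) applies.

The composite $Z\to\tau_{\le1}X$ factors through $B$. Put $X_1=X\times_{\tau_{\le1}X}B$. The map $X_1\to B$ has simply connected fibres, so $\tau_{\le1}X_1\simeq B$.

Now let $n\ge2$, and put $W=\tau_{\le n-1}X_{n-1}$ and $E=\tau_{\le n}X_{n-1}$. The $n$th homotopy groups of $X_{n-1}$ form a $B$-module $A$. The map $E\to W$ is the pullback of the zero section along a $k$-invariant $k\colon W\to K_B(A,n+1)$ over $B$; see [HTT, §7.2.2]. The lift $Z\to E$ is a nullhomotopy of $k|_Z$. Together these define a point of
$$D(A)=\operatorname{fib}\Big(\mathrm{map}_{/B}(W,K_B(A,n+1))\to\mathrm{map}_{/B}(Z,K_B(A,n+1))\Big).$$

Choose an uncountable regular cardinal $\kappa$ with the following property. The presheaf $Z$, and each model of size at most $\lambda_{n-1}$, is a $\kappa$-small colimit of representables $\nu P$ with $P$ a retract of a coproduct of fewer than $\kappa$ generators. Lemma 2.1.3 allows this, and $\kappa$ does not depend on $X$.

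The submodules $A'\subset A$ generated by fewer than $\kappa$ elements form a $\kappa$-directed poset. For $P$ as above, $A(P,b)$ is the union of the $A'(P,b)$, because an element of $A(P,b)$ is determined by fewer than $\kappa$ coordinates. The space $D(A)$ is built by $\kappa$-small limits from the spaces $K(A(P,b),n+1)$, naturally in $A$. Hence
$$D(A)\simeq\operatorname{colim}_{A'}D(A').$$

Our point therefore lifts to some $D(A')$. This gives a map $k'\colon W\to K_B(A',n+1)$ lifting $k$, and a compatible nullhomotopy on $Z$. Let $E'$ be the pullback of the zero section along $k'$. It is an $n$-truncated model with $\tau_{\le n-1}E'\simeq W$ and $\pi_n=A'$, and $Z\to E$ factors through it. Since $B$ is tame, the size of $E'$ is bounded independently of $X$.

Put $X_n=X_{n-1}\times_EE'$. Then $Z\to X_{n-1}$ lifts to $X_n$, and $\tau_{\le n}X_n\simeq E'$. This completes the induction. ∎

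### 3.3. The main theorem

**Theorem 3.3.1.** Conditions (1)–(3) of Theorem 1.1.1 are equivalent. If $\mathcal P$ is discrete, they are equivalent to condition (4).

*Proof.* Lemma 2.1.4 gives (1)⇔(2). Truncation is a left adjoint, so (1)⇒(3). The implication (3)⇒(2) follows from Lemma 3.1.2 and Proposition 3.2.1.

Suppose now that $\mathcal P$ is discrete. The nerve $NG$ of an internal groupoid is Kan, so $|NG|$ is a 1-truncated model, and $NG$ is the Čech nerve of $G_0\to|NG|$. Conversely, the Čech nerve of a map from a discrete model to a 1-truncated model is the nerve of an internal groupoid.

(3)⇒(4). Let $A_\bullet$ be a simplicial discrete model, with colimit $X$ in $\mathrm{Model}^{\le1}_{\mathcal P}$. It maps to the Čech nerve $NG$ of $A_0\to X$. Any map $A_\bullet\to NG'$ induces a map $X\to|NG'|$, and hence a map of Čech nerves $NG\to NG'$ under $A_\bullet$. Thus $G$ is a solution set. Internal groupoids form a complete category and $N$ preserves limits, so Freyd's theorem applies.

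(4)⇒(3). Let $\Pi$ be the left adjoint, and let $Z$ be a small presheaf. By the Bousfield–Kan formula, $Z$ is the realization of a simplicial presheaf whose terms are coproducts of representables. Reflecting these terms gives a simplicial object $P_\bullet$ of $\mathcal P$ with $\mathrm{map}(Z,X)\simeq\operatorname{Tot}X(P_\bullet)$ for all models $X$.

If $X$ is 1-truncated, a cocone $\nu P_\bullet\to X$ factors through the Čech nerve of $\nu P_0\to X$, and hence through $N\Pi(\nu P_\bullet)$. So every map $Z\to X$ factors through the single model $|N\Pi(\nu P_\bullet)|$. Apply Lemma 2.1.4. ∎

**Corollary 3.3.2.** Let $\mathcal P$ be a discrete theory such that $(\mathrm{Model}^\heartsuit_{\mathcal P})^{\mathrm{op}}$ is locally presentable. Then $\mathrm{Model}_{\mathcal P}$ is cocomplete.

*Proof.* The opposite of the category of internal groupoids consists of the models of a sketch in a locally presentable category. It is therefore accessible [AR, Theorem 2.60]. It is cocomplete, hence locally presentable. Since $N^{\mathrm{op}}$ preserves colimits, it has a right adjoint. ∎

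This already shows that $\mathbf{CH}$ is cocomplete. We prove a stronger statement in §5.

## 4. Counterexamples

The first two examples use the same mechanism. Equations keep the free algebras small by making every operation ignore the outputs of other operations. In a space-valued model, outputs can also be combined by composing loops, and the equations do not control composites of unbounded length. We set this up in §4.1 and apply it in §§4.2–4.3. The remaining two subsections are independent of it.

### 4.1. A family of operations

For each ordinal $\beta\ge1$ put $I_\beta=\omega\times\beta$. Call a tuple $x\colon I_\beta\to A$ *thin* if its image has cardinality less than $|I_\beta|$. For a pointed set $A$, define
$$G(A)=\bigvee_{\beta\ge1}A^{I_\beta}/\{\text{thin tuples}\}.$$
This is a set, since every tuple is thin once $|I_\beta|>|A|$. It is functorial in $A$, since images of thin tuples are thin.

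Fix an infinite cardinal $\lambda$. Let $V$ be the rational vector space with basis $\{e_\alpha:1\le\alpha<\lambda\}$, and put $e_0=0$. Let
$$W=\mathbb Qw\oplus\bigoplus_{n\in\omega}V,$$
with inclusions $\iota_n\colon V\to W$. Call an element of $W$ *pure* if it lies in some $\iota_nV$.

**Lemma 4.1.1.** There are linear maps $\varphi_\beta\colon W^{I_\beta}\to V$, for all $\beta\ge1$, such that:

1. $\varphi_\beta$ vanishes on thin tuples and on tuples of pure elements.
2. A subgroup of $W$ that contains $w$ and is closed under all the operations $\iota_n\varphi_\beta$ has cardinality at least $\lambda$.

*Proof.* Put $\varphi_\beta=0$ for $\beta\ge\lambda$. For $\beta<\lambda$ consider the tuple
$$t_\beta(m,\alpha)=mw+\sum_{n\le m}\iota_ne_\alpha\qquad(m\in\omega,\ \alpha<\beta).$$
Let $y$ be a sum of $r$ tuples of pure elements. Each entry of $y$ has no $w$-component and at most $r$ other nonzero components. Thus $z=t_\beta-y$ takes infinitely many values. Moreover, the entries $z(2r,\alpha)$ for $\alpha<\beta$ are distinct, because $t_\beta(2r,\alpha)-t_\beta(2r,\alpha')$ has $2r+1$ nonzero components when $\alpha\ne\alpha'$. So $z$ is not thin.

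The thin tuples form a subspace. Hence $t_\beta$ is not in the span of the tuples in (1), and we can choose $\varphi_\beta$ satisfying (1) with $\varphi_\beta(t_\beta)=e_\beta$. By induction on $\beta<\lambda$, a subgroup as in (2) contains every entry of $t_\beta$, and therefore every $\iota_ne_\beta$. ∎

### 4.2. A theory with no free model on the circle

Consider sets with a constant $0$ and operations $f_{n,\beta}$ of arity $I_\beta$, for $n\in\omega$ and $\beta\ge1$. Impose two families of equations:

* $f_{n,\beta}(x)=0$ if $x$ is thin.
* $f_{n,\beta}(x)$ is unchanged if some entries of $x$ that are values of operations are replaced by $0$.

The free algebra on a set $X$ is $X\amalg\bigvee_{n\in\omega}G(X_+)$. Its operation $f_{n,\beta}$ collapses the second summand to the base point and takes the class of the resulting tuple. Indeed, the first family of equations makes the evident map to another algebra well defined, and the second makes it a homomorphism. So the free algebras form a discrete single-sorted theory $\mathcal P_1$.

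**Theorem 4.2.1.** For $k\ge1$, the functor $\mathrm{map}(S^k,U(-))$ on $\mathrm{Model}_{\mathcal P_1}$ is not corepresentable. Hence $U$ has no left adjoint, and the constant diagram on the generator indexed by $S^k$ has no colimit.

*Proof.* By Lemma 4.1.1(1), the operations $f_{n,\beta}=\iota_n\varphi_\beta$ make $W$ an algebra. They are additive, so $P\mapsto K(\mathrm{Hom}(P,W),k)$ is a model with underlying space $K(W,k)$.

Suppose that $Y$ is a corepresenting object, and let $y\in UY$ be the image of the base point of $S^k$. The class $w$ determines a map $Y\to K(W,k)$. Let $W_y$ and $W_0$ be the images in $W$ of $\pi_k(UY,y)$ and $\pi_k(UY,0)$. Since $K(W,k)$ is simple, these subgroups depend only on the components of $y$ and $0$.

Constant tuples are thin, so $f_{n,\beta}\colon(UY)^{I_\beta}\to UY$ sends them into the component of $0$. Homotopy groups commute with products. It follows that $\iota_n\varphi_\beta$ carries both $W_y^{I_\beta}$ and $W_0^{I_\beta}$ into $W_0$.

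By additivity, $W_y+W_0$ is closed under all the operations. It contains $w$, so it has cardinality at least $\lambda$. This is impossible for large $\lambda$, since $Y$ does not depend on $\lambda$. ∎

### 4.3. A monadic ∞-category without pushouts

We now place the outputs in a second sort. Composites of outputs are then again outputs, until a pushout joins different components.

Let $\mathcal A$ be the ∞-category of maps of spaces $u\colon B\to A$. It is the ∞-category of models of the theory $\mathcal P_0$ of injections of sets. Define
$$\Phi\colon\mathcal P_0\to\mathrm{Set},\qquad\Phi(B\subset A)=G(A/B),$$
where $A/B$ is the pointed set $A\amalg_B*$. Extend $\Phi$ by colimits to small presheaves on $\mathcal P_0$, and let $\Phi_!\colon\mathcal A\to\mathrm{Spc}$ be the restriction. This is the left Kan extension of $\Phi$. It preserves realizations of Kan simplicial objects, because these are computed in presheaves.

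Let $H(Y)$ be the identity arrow of $\omega\times\Phi_!Y$, and put $\mathcal C=\mathrm{Alg}_H$. An object of $\mathcal C$ is thus an arrow $Y=(B\to A)$ with a map $\omega\times\Phi_!Y\to B$.

**Theorem 4.3.1.** The ∞-category $\mathcal C$ is the ∞-category of models of a discrete single-sorted theory. It is monadic over spaces and does not admit pushouts.

*Proof.* Write $U\colon\mathcal C\to\mathrm{Spc}^2$ for the functor $Y\mapsto(A,B)$. It is conservative and creates realizations of simplicial objects whose images are Kan.

*Free objects.* The free object of $\mathcal A$ on a pair of spaces $(X_A,X_B)$ is $Y_0=(X_B\to X_A\amalg X_B)$. For any space $X'$, the map
$$\Phi_!Y_0\to\Phi_!(Y_0\amalg\mathrm{id}_{X'})$$
is an equivalence. To see this, present $X_A$, $X_B$ and $X'$ by Kan complexes. These give Kan resolutions of both arrows by objects of $\mathcal P_0$. The functor $\Phi$ sends both resolutions to $G((K_\bullet)_+)$, where $K_\bullet$ presents $X_A$.

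By Lemma 2.2.1(1), $U$ has a left adjoint $F$, given by $Y_0\amalg HY_0$. It sends pairs of sets to arrows of sets. These free objects therefore form a discrete theory $\mathcal P_2\subset\mathcal C$.

*Identification with models.* The restricted Yoneda embedding $N\colon\mathcal C\to\mathrm{Model}_{\mathcal P_2}$ commutes with $U$, so it preserves Kan realizations. By Lemma 2.1.1 it is essentially surjective. For $Y\in\mathcal C$, a free resolution of $NY$ corresponds to an augmented simplicial object $P_\bullet\to Y$, and applying $U$ shows that $|P_\bullet|\simeq Y$. Hence
$$\mathrm{map}(Y,Y')\simeq\operatorname{Tot}\mathrm{map}(P_\bullet,Y')\simeq\mathrm{map}(NY,NY').$$

Since $G(*)=*$, each object has constants $c_n\in B$ for $n\in\omega$. Both sorts are thus always nonempty, so $F(*,\emptyset)$ and $F(\emptyset,*)$ are retracts of $F(*,*)$. This single object generates $\mathcal P_2$. Evaluation at it has the left adjoint $X\mapsto F(X,X)$, and is therefore monadic [BP, Proposition 8.1.3].

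*Test objects.* The pair consisting of $n$ and the tautological tuple in $G((I_\beta)_+)$ is a point of the $B$-sort of $F(I_\beta,\emptyset)$. It defines a natural operation $f_{n,\beta}\colon A^{I_\beta}\to B$. This operation sends constant tuples to $c_n$.

Consider the simplicial arrow of sets, formed from nerves of abelian groups,
$$B_m=\omega\times V^m\longrightarrow A_m=W^m,\qquad u(n,v)=\iota_nv.$$
For any arrow of sets, the universal property of $\Phi_!$ gives a natural map $\Phi_!Y\to G(A/uB)$. Define
$$\omega\times G(A_m/uB_m)\to B_m,\qquad(n,x)\mapsto(n,\varphi_\beta(\tilde x)).$$
Here $\tilde x$ is any lift of $x\in(A_m/uB_m)^{I_\beta}$ to $A_m$, and $\varphi_\beta$ is applied to each of the $m$ coordinates. Two lifts differ only at pure entries, and a thin tuple has a thin lift. So the map is well defined by Lemma 4.1.1(1). It is simplicial, because $\varphi_\beta$ is linear.

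The realization is an object $X_\lambda\in\mathcal C$ with $A=K(W,1)$, on which $uf_{n,\beta}$ induces $\iota_n\varphi_\beta$.

*The missing pushout.* The functor
$$\Psi(Y)=\prod_{n\in\omega}\{\text{paths in }A\text{ from }uc_0\text{ to }uc_n\}$$
would be corepresented by a pushout of the form
$$F(\omega,\emptyset)\leftarrow F(\omega\times\{0,1\},\emptyset)\to F(\emptyset,\emptyset).$$
Suppose that this pushout $Y=(B\to A)$ exists. All the points $uc_n$ then lie in one component of $A$.

Choose a point of $\Psi(X_\lambda)$ whose $0$th coordinate is the loop $w$. It gives a map $Y\to X_\lambda$, and the image $W'\subset W$ of $\pi_1(A,uc_0)$ contains $w$. The operation $uf_{n,\beta}$ sends the constant tuple at $uc_0$ into the component of $uc_0$. So $W'$ is closed under every $\iota_n\varphi_\beta$. Thus $|\pi_1(A,uc_0)|\ge\lambda$ for every $\lambda$, a contradiction. ∎

### 4.4. A loop theory without a generic fibre

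Recall that a *loop theory* is a Malcev theory with tensors by $S^1$. Its *loop models* are the models that send these tensors to cotensors [BP, §7.1].

Let $\mathcal A\subset D(\mathbb Q[s,t])$ consist of the complexes with $s$-power torsion homology. The inclusion has the right adjoint $\Gamma X=\operatorname{fib}(X\to X[1/s])$. The functor
$$U\colon\mathcal A\to D(\mathbb Q),\qquad UX=\operatorname{fib}(s\colon X\to X)$$
is conservative and preserves colimits. Its left adjoint is $V\mapsto\mathbb Q[t]\otimes V$, with $s$ acting by zero.

Write $X^{**}$ for the double $\mathbb Q$-linear dual, and put $E=\mathbb Q[s^{\pm1}]/\mathbb Q[s]$. Define exact endofunctors of $\mathcal A$ by
$$MX=\Gamma(X^{**})[1/t],\qquad HX=E\otimes_{\mathbb Q}MX.$$
On $HX$, the variable $s$ acts through $E$, and $t$ acts as the operator $s$ of $MX$. The original action of $t$ on $MX$ is discarded. We have
$$UMX\simeq(UX)^{**}[1/t],\qquad UHX\simeq MX,\tag{$*$}$$
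where in the second equivalence $t$ corresponds to $s$.

**Theorem 4.4.1.** The stable ∞-category $\mathrm{Alg}_H$ is monadic over $D(\mathbb Q)$ and over spectra, and does not admit countable coproducts. It is the ∞-category of loop models of a stable loop theory $\mathcal P_3$, and is not reflective in $\mathrm{Model}_{\mathcal P_3}$.

*Proof.* *Monadicity.* Suppose that $s$ acts by zero on $\pi_*X$. Then it does so on $\pi_*MX$. So $t$ acts by zero on $\pi_*HX$, and $HHX=0$. By Lemma 2.2.1(1), there is a free $H$-algebra on each $\mathbb Q[t]\otimes V$. Thus $U\colon\mathrm{Alg}_H\to D(\mathbb Q)$ has a left adjoint $F$.

By $(*)$, the functor $UM$ is a sequential colimit of copies of $(U-)^{**}$. Each copy preserves $U$-split realizations. Hence so do $M$ and $H$, and $U$ is monadic by the monadicity theorem [HA, Theorem 4.7.3.5]. Since $D(\mathbb Q)$ is a reflective subcategory of spectra closed under colimits, $\mathrm{Alg}_H$ is also monadic over spectra.

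*Coproducts.* Suppose that $\mathrm{Alg}_H$ has countable coproducts. The objects of $\mathcal A$ admitting a free $H$-algebra are then closed under shifts and countable colimits. They include $\mathbb Q[t]$, and hence also
$$X=E\otimes\mathbb Q[t]=\operatorname{colim}_n\mathbb Q[s,t]/s^n.$$
Let $Y$ be the free algebra on $X$. By Lemma 2.2.1(2), $Y\simeq X\oplus HY$.

It follows that $s$ acts surjectively on $\pi_*Y$, hence on $\pi_*Y^{**}$, and hence on $\pi_*MY$. Therefore $N=\pi_0MY$ is a divisible torsion $\mathbb Q[s]$-module. It has the form $E\otimes V$, where $V=\pi_0UMY$. Applying $(*)$ to the decomposition of $Y$ gives
$$V\cong\mathbb Q[t]^{**}[1/t]\ \oplus\ N^{**}[1/s].$$

The first summand shows that $V$ is infinite-dimensional. For the second, $N^*=V^*[[s]]$ contains $V^*[s]$. So $N^{**}$ surjects onto $\prod_{n\ge0}V^{**}$, on which $s$ acts by the shift. The constant sequences are fixed by $s$ and survive its inversion. Thus $\dim V\ge\dim V^{**}$, which is impossible.

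*The loop theory.* Let $\mathcal P_3\subset\mathrm{Alg}_H$ consist of the objects $FV$. Every $V\in D(\mathbb Q)$ is a sum of shifts of $\mathbb Q$, so $\mathcal P_3$ is a theory. It is additive and closed under suspension and desuspension, so it is a stable loop theory.

The loop models of the theory $D(\mathbb Q)$ form $D(\mathbb Q)$ itself [BP, §9.2]. Restriction along $F$ therefore gives a functor $\mathrm{Model}^\Omega_{\mathcal P_3}\to D(\mathbb Q)$. It is conservative and creates split realizations [BP, Propositions 7.1.11(1) and 7.3.18]. By the Yoneda lemma, it has the left adjoint $V\mapsto\nu FV$. So it is monadic.

The restricted Yoneda embedding $\mathrm{Alg}_H\to\mathrm{Model}^\Omega_{\mathcal P_3}$ commutes with the forgetful functors and preserves free objects. It is therefore an equivalence [HA, Corollary 4.7.3.16]. Finally, $\mathrm{Model}_{\mathcal P_3}$ is cocomplete [BP, Lemma 4.2.1], as is each of its reflective subcategories. ∎

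### 4.5. Limits of bounded theories

**Proposition 4.5.1.** A pullback of bounded theories need not be a theory.

*Proof.* The category $\mathrm{Vect}$ of rational vector spaces is a bounded theory, as is its square. Limits of pretheories are computed in ∞-categories [BP, Proposition 3.1.4]. The pullback of the diagonal $\mathrm{Vect}\to\mathrm{Vect}^2$ along itself is the category of all modules over $R=\mathbb Q[t^{\pm1}]$.

If this were a theory, every power of $R$ would be a summand of a direct sum of modules of bounded cardinality. By Chase's theorem [Ch, Theorem 3.1], this forces the descending chain condition on principal ideals of $R$. That condition fails for the ideals $(t-1)^nR$. ∎

## 5. Compact Hausdorff spaces

Let $\mathbf{CH}$ be the ∞-category of models of the theory of Stone–Čech compactifications $\beta S$ of sets. Its discrete objects are the compact Hausdorff spaces [Ma]. Effective epimorphisms between them are the surjections.

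A *compact Kan complex* is a simplicial compact Hausdorff space whose underlying simplicial set is Kan. Its realization is a model. By Lemma 2.1.1, every diagram in $\mathbf{CH}$ indexed by a poset is the realization of a strict diagram of compact Kan complexes with terms of the form $\beta S$. We study limits of such complexes in §5.1, prove Theorem 1.1.3 in §5.2, and prove Theorem 1.1.4 in §5.3.

### 5.1. Limits of compact Kan complexes

We repeatedly use that a codirected limit of surjections of compact Hausdorff spaces is surjective.

**Lemma 5.1.1.** Let $C^\alpha_\bullet$ be a diagram of compact Kan complexes indexed by a codirected poset $I$. Then $C_\bullet=\lim C^\alpha_\bullet$ is a compact Kan complex, and $|C_\bullet|\simeq\lim|C^\alpha_\bullet|$ in $\mathbf{CH}$.

*Proof.* The Kan condition asserts that certain maps between finite limits are surjective, so it passes to codirected limits. The same holds for weak equivalences of compact Kan complexes: a map $C\to C'$ is a weak equivalence exactly when $C\times_{C'}(C')^{\Delta^1}\to C'$ is a trivial fibration.

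For $J\subset I$, let $h_J$ be the Bousfield–Kan homotopy limit over $J$. It is a compact Kan complex, because its simplices form closed subspaces of products of the $C^\alpha_m$. Let $J$ range over the finite subposets having an initial element $j$. These form a directed family exhausting $I$.

Each map $C^j_\bullet\to h_J$ is a weak equivalence, and the limit of these maps is $C_\bullet\to h_I$. So this is a weak equivalence. The result follows, since $U$ is conservative and preserves limits. ∎

**Lemma 5.1.2.** Let $C$ be a diagram of compact Hausdorff spaces indexed by a countable category $J$. For a finite diagram $A$ in $J$, write $C[A]$ for the limit of $C$ over $A$. Call a levelwise surjection $C\to L$ *good* if $L$ is levelwise metrizable and every map $C[A]\to L[A]$ is surjective.

Then the good quotients form an $\aleph_1$-codirected poset with limit $C$. Every map from $C$ to a levelwise metrizable diagram factors through one of them.

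In particular, good quotients of Kan complexes are Kan, and good quotients of hypercoverings are hypercoverings.

*Proof.* First consider all levelwise metrizable quotients. Taking images in countable products shows that they are $\aleph_1$-codirected. Every map to a levelwise metrizable diagram factors through one, namely its image. A function $C_j\to[0,1]$ induces a map from $C$ to a diagram of countable powers of $[0,1]$, by right Kan extension. So these quotients separate points, and their limit is $C$.

It remains to show that good quotients are cofinal. Given $L$ and $A$, compactness shows that the image of $C[A]$ in $L[A]$ is the intersection of the images of $L'[A]$ over finer metrizable quotients $L'$. As $L[A]$ is second countable, countably many $L'$ suffice, and hence a single one does. There are only countably many $A$, so one $L'$ works for all of them.

Iterating gives a tower $L=L^0\leftarrow L^1\leftarrow\cdots$ in which $L^{m+1}[A]$ and $C[A]$ have the same image in $L^m[A]$. Its limit $L^\infty$ is a metrizable quotient. Each $C[A]\to L^\infty[A]$ has dense image, and is therefore surjective. ∎

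### 5.2. Presentability of the opposite

Call a compact Hausdorff space $Q$ *$\aleph_1$-projective* if maps out of it lift along surjections of compact metrizable spaces.

**Lemma 5.2.1.** If $Q$ is $\aleph_1$-projective and $M_\bullet$ is a metrizable compact Kan complex, then
$$|\mathrm{Hom}(Q,M_\bullet)|\to\mathrm{map}_{\mathbf{CH}}(Q,|M_\bullet|)$$
is an equivalence.

*Proof.* We first show that every map $g\colon Q\to|M_\bullet|$ lifts to $M_0$. Apply Lemma 2.1.1 to the hypercovering $Q\times_{|M_\bullet|}M_\bullet$ of $Q$. This gives a hypercovering $P_\bullet\to Q$ by compact Hausdorff spaces, and a simplicial map $P_\bullet\to M_\bullet$ realizing $g$.

By Lemma 5.1.2, applied to the augmented simplicial object, this map factors through a metrizable quotient hypercovering $L_\bullet\to L_{-1}$. Thus $g$ factors as
$$Q\to L_{-1}\simeq|L_\bullet|\to|M_\bullet|.$$
The first map lifts to $L_0$ by the assumption on $Q$. So $g$ lifts to $M_0$.

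Now fix $n$, and regard $M[\partial\Delta^n]$ as a constant simplicial space. The pullback
$$N_\bullet=M^{\Delta^n}\times_{M^{\partial\Delta^n}}M[\partial\Delta^n]$$
is a metrizable compact Kan complex with $N_0=M_n$. Since $M^{\Delta^n}\to M^{\partial\Delta^n}$ is a Kan fibration, $|N_\bullet|$ is the $n$th matching object of $M_\bullet$ over $|M_\bullet|$. Applying the first part to each $N_\bullet$ shows that $\mathrm{Hom}(Q,M_\bullet)$ is a hypercovering of $\mathrm{map}(Q,|M_\bullet|)$. ∎

**Theorem 5.2.2.** The metrizable models are $\aleph_1$-compact in $\mathbf{CH}^{\mathrm{op}}$ and generate it under $\aleph_1$-filtered colimits. Consequently $\mathbf{CH}^{\mathrm{op}}$ is presentable, and $\mathbf{CH}$ is cocomplete and monadic over spaces.

*Proof.* Generation follows from Lemmas 5.1.1 and 5.1.2.

For compactness, it suffices to consider a limit $X=\lim X^\alpha$ indexed by an $\aleph_1$-codirected poset [HTT, Proposition 5.3.1.18]. Choose a strict diagram of free resolutions $C^\alpha_\bullet$, with limit $C_\bullet$. Then $X\simeq|C_\bullet|$ by Lemma 5.1.1.

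For a compact metrizable space $T$, the functor $\mathrm{Hom}(-,T)$ sends $\aleph_1$-codirected limits of compact Hausdorff spaces to colimits [GU]. The spaces $C^\alpha_n$ are projective, so each $C_n$ is $\aleph_1$-projective. For a metrizable compact Kan complex $M_\bullet$, Lemma 5.2.1 now gives
$$\begin{aligned}\mathrm{map}(X,|M_\bullet|)&\simeq\operatorname{Tot}_n|\mathrm{Hom}(C_n,M_\bullet)|\\&\simeq\operatorname{Tot}_n\operatorname{colim}_\alpha|\mathrm{Hom}(C^\alpha_n,M_\bullet)|\\&\simeq\operatorname{colim}_\alpha\mathrm{map}(X^\alpha,|M_\bullet|).\end{aligned}$$
The last step uses that $\aleph_1$-filtered colimits commute with totalizations.

The metrizable models form an essentially small subcategory, and $\mathbf{CH}^{\mathrm{op}}$ is cocomplete. So $\mathbf{CH}^{\mathrm{op}}$ is presentable, and hence complete. Monadicity follows from [BP, Proposition 8.1.3]. ∎

### 5.3. Simply connected models

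We regard $\mathbf{CH}$ as a full subcategory of the ∞-topos of pyknotic spaces [BH]. These are the presheaves on the $\beta S$, valued in large spaces, that preserve finite products. Ordinary spaces embed fully faithfully as the constant objects.

We use two facts about a compact Hausdorff space $T$ [Sch, Theorems 3.2 and 3.3]. Its cohomology with finitely generated discrete coefficients is Čech cohomology. Its cohomology with coefficients in $\mathbb R$ is $C(T,\mathbb R)$, concentrated in degree zero.

Call a map *$A$-acyclic* if each of its base changes induces an isomorphism on $H^*(-;A)$. Such maps are closed under composition and base change. It is enough to test base changes to the projective objects $\beta S$. So acyclicity can be checked after base change along an effective epimorphism. In particular, if $G$ is a group object and $G\to*$ is acyclic, then so is $*\to BG$, and hence so is $BG\to*$.

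**Lemma 5.3.1.**

1. For $n\ge1$ and $A$ finitely generated, the map $*\to K(\mathbb R^r,n)$ is $A$-acyclic.
2. If $X\in\mathbf{CH}$ is pointed and connected, then $\mathrm{map}_*(X,K(\mathbb R^r,n))\simeq*$ for all $n$.

*Proof.* (1) The map $\mathbb R\to*$ is $A$-acyclic, because $\mathbb R$ is a union of compact intervals and Čech cohomology is homotopy invariant. Take products and deloop.

(2) Let $G$ be a compact Hausdorff group. The $\mathbb R$-cohomology of $T\times BG$ is computed by the complex $C(T\times G^\bullet,\mathbb R)$, which Haar integration contracts onto $C(T,\mathbb R)$. So $BG\to*$ is $\mathbb R$-acyclic. If $G$ is abelian, so is $K(G,n)\to*$ for every $n\ge1$.

The map $\tau_{\le n}X\to\tau_{\le n-1}X$ pulls back along the base point to $K(\pi_nX,n)\to*$, and $\pi_nX$ is a compact Hausdorff group. Thus $X$ has the $\mathbb R$-cohomology of a point. ∎

Write $\mathbf{CH}^{\ge2}_*$ for the pointed simply connected models. Let $\mathcal L$ be its full subcategory of truncated objects whose homotopy groups are compact Lie groups.

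**Theorem 5.3.2.** There are equivalences $\mathcal T\simeq\mathcal L$ and $\mathrm{Pro}(\mathcal T)\simeq\mathbf{CH}^{\ge2}_*$.

*Proof.* Let $Y$ be a pointed space and $X\in\mathcal L$. Call a pointed map $X\to Y$ a *compact form* if it satisfies two conditions:

* It is $A$-acyclic for every finitely generated $A$.
* It induces an equivalence $\mathrm{map}_*(X',X)\simeq\mathrm{map}_*(X',Y)$ for every pointed connected $X'\in\mathbf{CH}$.

*Existence of compact forms.* For a finite abelian group $F$ and $n\ge3$, consider
$$X_0=K((\mathbb R/\mathbb Z)^r\times F,\,n)\longrightarrow Y_0=K(\mathbb Z^r,n+1)\times K(F,n).$$
This map is a base change of $*\to K(\mathbb R^r,n+1)$. It is a compact form by Lemma 5.3.1, and its fibre is $K(\mathbb R^r,n)$.

Let $X\to Y$ be a compact form. Any pointed map $Y\to Y_0$ induces a map $X\to X_0$. We claim that the resulting map of fibres $X_1\to Y_1$ is a compact form. The object $X_1$ lies in $\mathcal L$ by the long exact sequence, and the condition on mapping spaces passes to fibres. For acyclicity, factor the map as
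$$X_1\to X\times_{Y_0}*\to Y_1.$$
The first arrow is a base change of $*\to K(\mathbb R^r,n)$, and the second is a base change of $X\to Y$. This proves the claim.

Every $Y\in\mathcal T$ is built from a point by finitely many such fibres, using its Postnikov tower and the finiteness of $\pi_2Y$. So it has a compact form $cY$. The condition on mapping spaces makes $c\colon\mathcal T\to\mathcal L$ a functor.

*The first equivalence.* For $Y,Y'\in\mathcal T$, acyclicity and the Postnikov tower of $Y'$ give
$$\mathrm{map}_*(Y,Y')\simeq\mathrm{map}_*(cY,Y')\simeq\mathrm{map}_*(cY,cY').$$
So $c$ is fully faithful.

Every object of $\mathcal L$ is built from a point by finitely many fibres of maps to objects of the form $X_0$. By full faithfulness, a map $cY\to X_0$ comes from a map $Y\to Y_0$. The fibre $Y_1$ of the latter lies in $\mathcal T$, and $cY_1$ is the fibre of the former. So $c$ is essentially surjective.

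*The second equivalence.* Let $X=\lim X^\alpha$ be a codirected limit of objects of $\mathbf{CH}^{\ge2}_*$, formed in pointed models. Choose a strict diagram of free resolutions $C^\alpha_\bullet$ of the underlying models, with limit $C_\bullet$. Then $X\simeq|C_\bullet|$ by Lemma 5.1.1. It is simply connected, since the maps $C_n\to C[\partial\Delta^n]$ for $n\le2$ are limits of surjections.

The terms of $C_\bullet$ are profinite. For finitely generated $A$, the complex of locally constant functions $C_\bullet\to A$ therefore computes $H^*(X;A)$. It follows that $H^*(X;A)=\operatorname{colim}H^*(X^\alpha;A)$. Hence, for $Y\in\mathcal T$,
$$\mathrm{map}_*(X,cY)\simeq\mathrm{map}_*(X,Y)\simeq\operatorname{colim}_\alpha\mathrm{map}_*(X^\alpha,cY).$$
So the limit functor $\mathrm{Pro}(\mathcal L)\to\mathbf{CH}^{\ge2}_*$ is fully faithful [HTT, Proposition 5.3.5.11].

Limits in $\mathbf{CH}^{\ge2}_*$ are simply connected covers of limits of pointed models, and $\mathcal L$ is closed under the finite ones. Thus $\mathrm{Pro}(\mathcal L)$ is complete and the functor preserves all small limits. Its essential image is therefore closed under limits.

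Every compact abelian group $G$ is a codirected limit of compact Lie groups. By Lemma 5.1.1, the image contains $K(G,n)$ for every $n\ge2$. By Postnikov towers, it contains every object of $\mathbf{CH}^{\ge2}_*$. ∎
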